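\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\tran}{\mathsf{T}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cyc}{\mathcal{C}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{model}{Model}
\newtheorem{cond}{Condition}
\newtheorem{alg}{Algorithm}

\title{Root-$N$ Estimation and Exact Inference for Sparse Logistic Models with Arbitrary Crossed Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider logistic regression on $N$ observed cells of a table with $R$ rows and $C$ columns, with an unknown effect for every row and column. The effects need not follow any distribution, and they may be related to the covariates and to the pattern of missingness. In sparse tables the joint maximum likelihood estimate is inconsistent, and methods based on $2\times2$ subtables can have nothing to work with. We give an $O(N)$ time algorithm that removes all of the effects exactly, for any observation pattern. It extracts cycles from the data whose directions follow an ordinary logistic regression with no nuisance parameters. Under boundedness and covariate variation conditions, we obtain a $\sqrt N$-consistent estimate for every pattern in which $N/(R+C)$ exceeds a constant. Row and column sizes may stay bounded. The estimate costs $O(N+(R+C)\log N)$ time. We give confidence sets with finite sample coverage and optimal order of size, and a central limit theorem when $\min(R,C)/N\to0$. The method remains valid when each row and each column has its own unknown tendency to report high or low responses.
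\end{abstract}

\section{Introduction}\label{sec:intro}

Many large data sets record an outcome for pairs of entities, such as customers and products, students and test questions, or workers and firms. Only a small fraction of the pairs is seen, and most entities appear just a few times. Two things make such data hard to analyze. Standard fitting methods cost much more than one reading of the data. Also, the pairs that we see were not chosen at random.

Gao and Owen (2016) addressed the first problem for linear models with two crossed random effects. Their moment method costs $O(N)$ and needs no parametric model for the effects. They named binary responses as a next step, and they set aside selection bias, such as that from customers who respond only when very pleased or very displeased. Here we treat binary responses and a broad class of selection mechanisms together, in the following model.

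\begin{model}\label{mod:logit}
Two-factor logistic regression. Given the set of observed cells, their covariates $x_{ij}\in\real^p$, and the effects $a_i,b_j\in\real$, the observed responses are independent with
\[
\Pr(Y_{ij}=1)=1-\Pr(Y_{ij}=0)=\Lambda(x_{ij}^\tran\beta+a_i+b_j),\qquad \Lambda(t)=\frac1{1+e^{-t}}.
\]
\end{model}

The target is $\beta$. Because we condition on the effects, the model covers random effects from any distribution, with any relationship to the observation pattern. The price is that the number of nuisance parameters can be proportional to $N$. This is the incidental parameter problem of Neyman and Scott (1948). For one factor it is solved by conditioning on row totals (Rasch, 1960; Andersen, 1970). For two factors one can condition on row and column totals, but the resulting likelihood is a sum over all binary tables with those totals.

Most work on large crossed models assumes Gaussian effects that are independent of the design. This includes the scalable methods of Papaspiliopoulos et al.\ (2020), Ghosh et al.\ (2022), Pandolfi et al.\ (2024), Bellio et al.\ (2025) and K\"undig and Sigrist (2025), and the likelihood theory of Jiang (2013, 2025).

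Work with unrestricted effects follows two routes. One corrects the bias of the joint maximum likelihood estimate (MLE), which requires row and column sizes to diverge (Fern\'andez-Val and Weidner, 2016). The other conditions on the totals of $2\times2$ subtables (Charbonneau, 2017; Graham, 2017; Jochmans, 2018). Bonhomme and Dano (2024) and Dano et al.\ (2025) obtain moment and identification conditions from more general configurations, such as longer cycles. A sparse design may have no short cycles, and a long cycle chosen in advance is almost never informative. To our knowledge, no earlier method attains the $\sqrt N$ rate on general designs with bounded row and column sizes, at any computational cost.

We ask for three things:
\begin{enumerate}
\item the cost should be nearly linear in $N$,
\item inferences should be valid whatever the effects are, and
\item the error should be $O(N^{-1/2})$, as it would be if the effects were known.
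\end{enumerate}
We show that all three are possible for every observation pattern whose average row and column sizes exceed a constant. The main idea is to let the responses choose the cycles. That would ordinarily invalidate the inference. We choose them by a randomized rule that would have found the same cycles had any of them been reversed, and so the directions of the cycles remain available as data.

Section~\ref{sec:notation} gives notation and conditions. Section~\ref{sec:alg} presents the algorithms and the exact distribution of their output. Section~\ref{sec:ratings} treats rating data with selection bias. Section~\ref{sec:theory} gives the rate of convergence, a central limit theorem and finite sample confidence sets. Section~\ref{sec:compare} makes comparisons with other likelihoods, and Section~\ref{sec:conclusion} lists open problems. The longer proofs are in the supplement that follows it.

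Our algorithm combines two known devices. One is local case-control sampling (Fithian and Hastie, 2014). The other is cycle popping, which was introduced to generate random spanning trees (Wilson, 1996; Propp and Wilson, 1998). Reversing alternating cycles is also a standard Markov chain move for conditional tests; see Besag and Clifford (1989) and Pelican and Graham (2020). We need no Markov chain to mix. The new ingredients are the invariance of the popped cycles under reversal and the proof that they carry information of order $N$.

There are some limitations. We take $p$ to be fixed. Coefficients of covariates that depend only on the row, or only on the column, are not identified in Model~\ref{mod:logit}. Our estimate attains the optimal rate but not the optimal constant. It uses $O(N)$ memory, where Gao and Owen use $O(R+C)$. We report no numerical experiments.

\section{Notation and asymptotic conditions}\label{sec:notation}

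Let $Z_{ij}=1$ if cell $ij$ is observed, and $Z_{ij}=0$ otherwise. No cell is observed twice. There are $N=\sum_{ij}Z_{ij}$ observations in $R$ nonempty rows and $C$ nonempty columns. We view the design as a bipartite graph whose vertices are the rows and columns and whose edges are the observed cells. All probabilities are conditional on the design and the effects, except in Section~\ref{sec:ratings}. Norms are Euclidean. Costs count arithmetic operations and random draws.

The exactness of our inferences needs nothing beyond Model~\ref{mod:logit}. Their precision needs three conditions.

\begin{cond}\label{c:bounded}
For constants $B\ge1$ and $\nu\in(0,1]$, we have $\|\beta\|\le B$, all $\|x_{ij}\|\le B$, and $|a_i+b_j|\le B$ for at least $\nu N$ of the observed cells.
\end{cond}

We call those cells \emph{moderate}. The effects in the other cells are unrestricted, so Gaussian and heavy tailed effects are allowed.

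\begin{cond}\label{c:cov}
For a constant $\lambda>0$, one of the following holds.
\begin{enumerate}
\item[(a)] The observed $x_{ij}$ are independent, and every $\cov(x_{ij})$ has smallest eigenvalue at least $\lambda$.
\item[(b)] No row or column has more than $D$ observations, and $x_{ij}=\chi_{ij}(\xi_i,\zeta_j,w_{ij})$, where all of the $\xi_i$, $\zeta_j$ and $w_{ij}$ are independent. For every observed cell, every unit vector $u$ and all bounded functions $\phi$ and $\psi$,
\[
\var\bigl(u^\tran x_{ij}+\phi(\xi_i)+\psi(\zeta_j)\bigr)\ge\lambda .
\]
\end{enumerate}
\end{cond}

Case (a) describes covariates with some cell level variation. Case (b) includes interactions $x_{ij}=\xi_i\zeta_j$ between a customer feature and a product feature. In both cases the distributions are unknown. They can differ from cell to cell and can depend on the design and effects in any way.

\begin{cond}\label{c:degree}
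$N\ge d_0(R+C)$, where $d_0$ depends only on $B$ and $\nu$ and is given in Section~\ref{sec:lemmas}.
\end{cond}

We assume nothing about connectivity, expansion, balance or short cycles. The letters $c$ and $K$ denote positive constants that can change from line to line. They depend only on $B$, $\nu$, $\lambda$, $p$, the step parameter $\eta$ below, and $D$ in case (b).

\section{A cycle popping algorithm}\label{sec:alg}

The basic computation is Algorithm~\ref{alg:pop}. Its input includes a working value $\gamma\in\real^p$ for $\beta$. Throughout, $\delta=\beta-\gamma$.

\begin{alg}[Cycle extraction at $\gamma$]\label{alg:pop}\leavevmode
\begin{enumerate}
\item Keep each observed cell independently with probability $\Lambda(-(2Y_{ij}-1)x_{ij}^\tran\gamma)$.
\item Turn each kept cell into an arc, directed from $i$ to $j$ if $Y_{ij}=1$ and from $j$ to $i$ if $Y_{ij}=0$. At each vertex, list the outgoing arcs in uniformly random order. The first arc remaining in a list is its \emph{top arc}.
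\item Until all lists are empty, make either of these moves.
\begin{enumerate}
\item If some top arcs form a directed cycle, record the cycle and delete its arcs.
\item If a top arc points to a vertex whose list is empty, discard that arc.
\end{enumerate}
\item Let $\cyc$ be the set of recorded cycles. Return
\[
v_\Gamma=\sum_{ij\in\Gamma}(2Y_{ij}-1)x_{ij}\quad\text{for }\Gamma\in\cyc,\qquad\text{and}\qquad g(\gamma)=\sum_{\Gamma\in\cyc}v_\Gamma .
\]
\end{enumerate}
\end{alg}

\subsection{Step by step details for Algorithm~\ref{alg:pop}}

\paragraph{Step 1.} This is local case-control sampling. Since $\Lambda(-t)/\Lambda(t)=e^{-t}$, given the covariates and the set of kept cells, the kept responses are independent with
\begin{equation}\label{eq:thin}
\log\frac{\Pr(Y_{ij}=1)}{\Pr(Y_{ij}=0)}=x_{ij}^\tran\delta+a_i+b_j .
\end{equation}

\paragraph{Step 2.} The responses along a directed cycle alternate between $1$ and $0$. Reversing the cycle exchanges its ones and zeros and preserves every row and column total. We call the collection of lists made in step 2 the \emph{configuration} $\omega$. It determines the kept cells and their responses.

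\paragraph{Step 3.} We maintain a path of top arcs, begun at any vertex with a nonempty list. If the last vertex has an empty list, we discard the arc that enters it and shorten the path. Otherwise we follow its top arc. If that leads back to the path, we record the cycle and cut it off. If not, we extend the path. When the path is reduced to one vertex with an empty list, we begin again elsewhere. Each arc joins the path once and is deleted once, so this step costs $O(N)$. The set $\cyc$ does not depend on the order of the moves, as shown in Section~\ref{sec:pfexact}.

\paragraph{Step 4.} For $\Gamma\in\cyc$, define $\omega^\Gamma$ as follows. In the list of each vertex of $\Gamma$, replace the arc of $\Gamma$ that leaves the vertex by the reversal of the arc of $\Gamma$ that enters it, in the same position. The \emph{skeleton} of $\omega$ is the set of $2^{|\cyc|}$ configurations obtained by doing this for all subsets of $\cyc$. Fix a direction for each cycle by a rule that depends only on its cells. Then $v_\Gamma=\varepsilon_\Gamma u_\Gamma$, where $u_\Gamma$ is the value for that direction, and $\varepsilon_\Gamma=\pm1$ says whether the observed direction agrees with it.

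\begin{thm}\label{thm:exact}
Under Model~\ref{mod:logit}, for any design, effects, covariates and $\gamma$, Algorithm~\ref{alg:pop} takes $O(Np)$ time. Given the covariates and the skeleton, the vectors $u_\Gamma$ are fixed and the signs $\varepsilon_\Gamma$ are independent, with
\[
\Pr(\varepsilon_\Gamma=1)=\Lambda\bigl(u_\Gamma^\tran(\beta-\gamma)\bigr).
\]
\end{thm}
\begin{proof}
See Section~\ref{sec:pfexact} in the supplement.
\end{proof}

The effects have disappeared. At $\gamma=\beta$ the signs are fair coin tosses, so changing them at random gives an exact test of any hypothesized $\beta$.

\subsection{Estimating $\beta$}

The cycles can be long. Then $u_\Gamma$ is large, and unless $\gamma$ is close to $\beta$ the signs are nearly deterministic. They indicate the direction in which $\beta$ lies but not its distance. We therefore move $\gamma$ along $g(\gamma)$ in shrinking steps. The early steps need only part of the data.

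\begin{alg}[Search, with parameter $\eta\in(0,1)$]\label{alg:search}
Let $\gamma_0=0$ and $s_t=B(1-\eta)^t$, and let $T$ be the first $t$ with $s_t\le N^{-1/2}$. For $t=0,\dots,T-1$:
\begin{enumerate}
\item Draw a uniformly random subset of $N_t=\min\{N,\lceil (R+C)/\eta+\sqrt N/s_t\rceil\}$ observed cells. Compute $g=g(\gamma_t)$ on that subset, with fresh randomization.
\item Project $\gamma_t+s_tg/\|g\|$ onto the ball of radius $B$ about $0$, taking $0/0=0$. Round each coordinate toward zero to a multiple of $\eta s_{t+1}/\sqrt p$. Call the result $\gamma_{t+1}$.
\end{enumerate}
Return $\tilde\beta=\gamma_T$.
\end{alg}

For fixed $B$ and $\eta$ we have $T=O(\log N)$ and $\sum_{t<T}\sqrt N/s_t\le N/\eta$. The cost is thus $O(p(N+(R+C)\log N))$. To get standard errors we add one Newton step for the logistic regression in Theorem~\ref{thm:exact}.

\begin{alg}[Estimate with standard errors]\label{alg:final}\leavevmode
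\begin{enumerate}
\item Split the observed cells at random into two halves. Compute $\tilde\beta$ from the first half.
\item Run Algorithm~\ref{alg:pop} on the second half with $\gamma=\tilde\beta$. Let $\cyc_0$ contain the cycles with $\|v_\Gamma\|^2\le\tau\equiv\sqrt{N\min(R,C)}$.
\item With $W=\sum_{\Gamma\in\cyc_0}v_\Gamma v_\Gamma^\tran$, return
\[
\hat\beta=\tilde\beta+2W^{-1}\sum_{\Gamma\in\cyc_0}v_\Gamma\qquad\text{and}\qquad\widehat\var(\hat\beta)=4W^{-1}.
\]
If $W$ is singular, return $\hat\beta=\tilde\beta$.
\end{enumerate}
\end{alg}

Steps 2 and 3 add $O(Np^2+p^3)$ to the cost.

\section{Rating data with selection bias}\label{sec:ratings}

Suppose that customer $i$ would give product $j$ a rating $Y_{ij}\in\{1,\dots,m\}$, and that the chance of our seeing the rating depends on its value.

\begin{model}\label{mod:select}
The triples $(x_{ij},Y_{ij},Z_{ij})$ are independent across the cells of a finite table, with
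\begin{align*}
\Pr(Y_{ij}=y\mid x_{ij})&\propto f_i(y)\,h_j(y)\exp(y\,x_{ij}^\tran\beta),\quad\text{and}\\
\Pr(Z_{ij}=1\mid x_{ij},Y_{ij}=y)&=\pi_{ij}(x_{ij})\,\tilde f_i(y)\,\tilde h_j(y).
\end{align*}
The functions $f_i,h_j,\tilde f_i,\tilde h_j>0$ and $\pi_{ij}\ge0$ are unknown.
\end{model}

The factor $\pi_{ij}$ allows products to be targeted at customers in any way that depends on the covariates and the effects. The factor $\tilde f_i$ lets one customer report mostly good experiences and another mostly extreme ones. The factor $\tilde h_j$ does the same for products.

\begin{thm}\label{thm:select}
Under Model~\ref{mod:select}, fix $k<m$ and condition on the set of cells with $Z_{ij}=1$ and $Y_{ij}\in\{k,k+1\}$. The covariates of those cells are independent, and the responses $Y_{ij}-k$ follow Model~\ref{mod:logit} with the same $\beta$ and
\[
a_i=\log\frac{f_i(k+1)\tilde f_i(k+1)}{f_i(k)\tilde f_i(k)},\qquad
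b_j=\log\frac{h_j(k+1)\tilde h_j(k+1)}{h_j(k)\tilde h_j(k)}.
\]
\end{thm}
\begin{proof}
The conditioning event is an intersection of events about single cells, so the cells remain independent. By Bayes' rule, the odds of $k+1$ against $k$ in an observed cell are $\exp(x_{ij}^\tran\beta+a_i+b_j)$, because $\pi_{ij}(x_{ij})$ and the normalizing constant cancel.
\end{proof}

This is the invariance behind case-control studies (Prentice and Pyke, 1979). It is useful here because selection changes the effects arbitrarily, which does not bias our method. The results of Section~\ref{sec:theory} apply when their conditions hold for the selected cells. Several disjoint pairs of ratings can be pooled by giving each pair its own copy of the rows and columns.

The case $m=2$ is Model~\ref{mod:logit} with informative missingness. Model~\ref{mod:select} also contains a discrete version of the Gaussian crossed model, in which $\Pr(Y_{ij}=y)\propto\exp\{-(y-x_{ij}^\tran\theta-a_i-b_j)^2/(2\sigma_E^2)\}$. There $\beta=\theta/\sigma_E^2$, so we recover the signs and ratios of the regression coefficients with no information from outside the data. The observed responses cannot determine the scale, since a selection factor proportional to $e^{ty^2}$ mimics a change in $\sigma_E^2$. Selection in which $y$ interacts with $x_{ij}$ is not covered.

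\section{Asymptotic behavior}\label{sec:theory}

Theorem~\ref{thm:exact} would be of little use if the cycles were few or uninformative. Here we show that this does not happen for any design satisfying our conditions.

\subsection{Consistency}

First, $g(\gamma)$ points toward $\beta$ as soon as $\|\beta-\gamma\|$ is large compared to $N^{-1/2}$.

\begin{thm}\label{thm:direction}
Assume Model~\ref{mod:logit} and Conditions~\ref{c:bounded}--\ref{c:degree}. For each $\gamma$ with $\|\gamma\|\le B$, with probability at least $1-K\exp(-cN\|\delta\|^2)$,
\[
\delta^\tran g(\gamma)\ge cN\|\delta\|^2\qquad\text{and}\qquad\|g(\gamma)\|\le KN\|\delta\| .
\]
\end{thm}
\begin{proof}
See Section~\ref{sec:pfdirection} in the supplement.
\end{proof}

The proof has two parts. A counting argument shows that the cycles cover a fixed fraction of the data. Then a comparison of the data with their reversal shows that each covered cell contributes a fixed amount of evidence, however long its cycle is. Our main result follows.

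\begin{thm}\label{thm:rootn}
Assume Model~\ref{mod:logit} and Conditions~\ref{c:bounded}--\ref{c:degree}. There is an $\eta_0>0$, depending only on the constants in those conditions and on $p$, such that for each $\eta\le\eta_0$ the output of Algorithm~\ref{alg:search} satisfies
\[
\Pr\bigl(\sqrt N\,\|\tilde\beta-\beta\|>z\bigr)\le Ke^{-cz}\qquad\text{for all }z>0.
\]
In particular, $\e\|\tilde\beta-\beta\|^2\le K/N$, uniformly over designs and effects.
\end{thm}
\begin{proof}
See Section~\ref{sec:pfrootn} in the supplement.
\end{proof}

The rate cannot be improved. Even with known effects, the Kullback--Leibler divergence between the models for $\beta$ and $\beta'$ is at most $NB^2\|\beta-\beta'\|^2/8$.

\subsection{Asymptotic normality of $\hat\beta$}

For a central limit theorem we need many cycles. A cycle has at most $2\min(R,C)$ cells, so it is enough for one of the two factors to have diverging average size. The other can have bounded size, as when there are many more customers than products.

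\begin{thm}\label{thm:clt}
Assume Model~\ref{mod:logit} and Conditions~\ref{c:bounded}, \ref{c:cov}(a) and~\ref{c:degree} with fixed constants, and fix $\eta\le\eta_0$. If $\min(R,C)/N\to0$, then the smallest eigenvalue of $W$ exceeds $cN$ with probability tending to one, and
\[
\widehat\var(\hat\beta)^{-1/2}(\hat\beta-\beta)\stackrel{d}{\to}\mathcal N(0,I_p).
\]
\end{thm}
\begin{proof}
See Section~\ref{sec:pfclt} in the supplement.
\end{proof}

The ratio $\min(R,C)/N$ may tend to zero arbitrarily slowly, and there is no asymptotic bias to correct.

\subsection{Finite sample confidence sets}

The next result applies even when both factors have bounded size. Let $S_k=\sum_{ij}Z_{ij}x_{ij,k}^2$. For $0<\alpha<1$, define
\[
\mathcal I=\bigl\{\gamma\in\real^p: g_k(\gamma)^2\le2S_k\log(2p/\alpha)\ \text{ for }k=1,\dots,p\bigr\}.
\]
Here Algorithm~\ref{alg:pop} uses the same random numbers for every $\gamma$: one uniform variable per cell for step 1, and one random ordering of the cells for step 2. Checking a given $\gamma$ costs $O(Np)$.

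\begin{thm}\label{thm:conf}
Under Model~\ref{mod:logit} alone, $\Pr(\beta\in\mathcal I)\ge1-\alpha$. Suppose that Conditions~\ref{c:bounded}--\ref{c:degree} also hold. Then for $\|\gamma\|\le B$,
\[
\Pr(\gamma\in\mathcal I)\le K_\alpha\exp(-cN\|\beta-\gamma\|^2),
\]
where $K_\alpha$ may also depend on $\alpha$. The part of $\mathcal I$ in the ball of radius $B$ has expected volume $O(N^{-p/2})$.
\end{thm}
\begin{proof}
See Section~\ref{sec:pfconf} in the supplement.
\end{proof}

\section{Comparisons to other likelihoods}\label{sec:compare}

\subsection{Subtables and fixed cycles}

Let $R=C$, and observe each cell independently with probability $d/R$. Then $N\approx dR$, while the expected number of complete $2\times2$ subtables is at most $d^4/4$. For fixed $d$, a likelihood built from those subtables has bounded information, however large $N$ is.

Longer cycles fixed in advance do better, but they still lose a power of $N$. If all success probabilities are $1/2$, a given cycle of length $\ell$ alternates with probability $2^{1-\ell}$. There are designs of any fixed degree in which every cycle has length at least a multiple of $\log N$. On them, a fixed family of disjoint cycles has $O(N^{1-c})$ informative members in expectation. Algorithm~\ref{alg:pop} avoids this loss because every cycle that it finds alternates.

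\subsection{The full conditional likelihood}

Our results also show that the classical conditional likelihood retains a fixed fraction of the information. Its Fisher information is
\[
J=\e\,\cov\Bigl(\sum_{ij}Z_{ij}x_{ij}Y_{ij}\Bigm|\text{covariates, row totals, column totals}\Bigr).
\]

\begin{thm}\label{thm:info}
Under Model~\ref{mod:logit} and Conditions~\ref{c:bounded}--\ref{c:degree}, for $N\ge K$ every eigenvalue of $J$ lies between $cN$ and $B^2N/4$.
\end{thm}
\begin{proof}
See Section~\ref{sec:pfconf} in the supplement.
\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

We have shown that two crossed sets of incidental parameters in a logistic regression can be removed exactly, in linear time, without losing the $\sqrt N$ rate. This holds on every design with large enough average row and column sizes. Because the effects are unrestricted, the same method handles selection on the response that varies by row and by column.

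Several questions remain. Our value of $d_0$ is crude, and we do not know the sharp threshold. Theorem~\ref{thm:exact} and the coverage in Theorem~\ref{thm:conf} do not depend on it. Averaging over repeated randomizations should recover some of the efficiency lost to subsampling, but we have not analyzed that. We have not proved a central limit theorem when both factors have bounded size. Finally, with three or more crossed factors the moves that preserve all totals are no longer cycles, and a new idea seems to be needed.

\appendix
\section*{Supplement: Proofs}

We write $x$ for the collection of all observed covariates, and $P(\omega\mid x)$ for the probability of a configuration. Let $H=H(\omega)$ be the set of cells in recorded cycles. Let $\omega^*$ be $\omega$ with every recorded cycle reversed.

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:pfexact}

The cost was found in Section~\ref{sec:alg}, where we also saw that a move is available whenever some list is nonempty.

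\paragraph{The order of the moves does not matter.} This is Wilson's argument. Each vertex has at most one top arc. Distinct cycles of top arcs therefore have no vertex in common, and a vertex whose top arc can be discarded is on no such cycle. So two distinct available moves act on disjoint sets of lists. Making one of them leaves the other available, since its top arcs are untouched and empty lists stay empty.

We show by induction on the number of arcs that all complete runs consist of the same moves. This is clear for two runs with the same first move. If they begin with different moves, then by induction each run can be replaced by one that makes both of those moves first. The two new runs reach the same state, and induction applies again.

\paragraph{Reversal preserves the cycles.} Take a complete run for $\omega$, and let $\Gamma\in\cyc$. Apply the same moves to $\omega^\Gamma$, with $\Gamma$ replaced by its reversal. At each stage, corresponding lists in the two runs have the same length. They also have the same entries, apart from the replaced arcs. A move other than $\Gamma$ uses no arc of $\Gamma$, so it is still legal. When $\Gamma$ is reached its arcs are on top in the first run. Their replacements are then on top in the second run, and they form the reversed cycle.

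Thus $\omega^\Gamma$ has the same recorded cycles as $\omega$, with $\Gamma$ reversed. The recorded cycles have no cells in common, so their reversals commute, and each reversal is its own inverse. The skeletons therefore partition the configurations.

\paragraph{Probabilities.} Given $x$ and the kept cells, \eqref{eq:thin} shows that the probability of $\omega$ is proportional to
\[
\exp\Bigl(\sum_{ij\text{ kept}}Y_{ij}(x_{ij}^\tran\delta+a_i+b_j)\Bigr)\Big/\prod_{\text{vertices}}(\text{list length})!\,.
\]
Reversing $\Gamma$ preserves list lengths, row totals and column totals, and it subtracts $v_\Gamma$ from $\sum Y_{ij}x_{ij}$. Hence
\begin{equation}\label{eq:flip}
P(\omega^\Gamma\mid x)=P(\omega\mid x)e^{-\delta^\tran v_\Gamma}\qquad\text{and}\qquad
P(\omega^*\mid x)=P(\omega\mid x)e^{-\delta^\tran g}.
\end{equation}
Within a skeleton, the probability is therefore proportional to $\prod_\Gamma\exp(\varepsilon_\Gamma u_\Gamma^\tran\delta/2)$. \qed

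\section{Three lemmas}\label{sec:lemmas}

Let $\pi_0=\Lambda(-B^2-B)\Lambda(-B^2)$. The function $\log(1+2d)/d$ decreases from $2$ to $0$. Let $d(\nu)$ be the point at which it equals $\pi_0^2\nu/4$. The constant in Condition~\ref{c:degree} is $d_0=3d(\nu/4)$. The extra room lets us work with subsets of the data.

\begin{lem}\label{lem:cover}
Assume Condition~\ref{c:bounded}, $\|\gamma\|\le B$ and $N\ge d(\nu)(R+C)$. There is a $c_1>0$, depending only on $B$ and $\nu$, such that $\Pr(|H|\le c_1N\mid x)\le2e^{-cN}$.
\end{lem}

\begin{proof}
Label each vertex by the time at which its list becomes empty. An arc is discarded only after the list at its head is empty, so labels strictly decrease along discarded arcs. The discarded arcs therefore contain no directed cycle.

An acyclic orientation of a given set of edges is determined by its out-degrees. This fact is classical. If a second orientation had the same out-degrees, the arcs on which they differ would have equal in-degree and out-degree at every vertex, and would contain a directed cycle. So, given the kept cells, the set $H$ and the out-degrees of the discarded arcs determine every kept response outside $H$.

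The degrees in the design sum to $2N$. By the arithmetic-geometric mean inequality, the number of possible out-degree vectors is at most
\[
\Bigl(1+\frac{2N}{R+C}\Bigr)^{R+C}\le\exp(\pi_0^2\nu N/4).
\]
For $c_1\le1/2$ there are at most $\exp(N\,\mathrm{Ent}(c_1))$ sets $H$ of size at most $c_1N$, where $\mathrm{Ent}$ is the binary entropy function. Choose $c_1$ with $\mathrm{Ent}(c_1)+c_1\le\pi_0^2\nu/4$.

For $y=0,1$, a moderate cell is kept with response $y$ with probability at least $\pi_0$. By Chernoff's bound, at least $\pi_0\nu N$ moderate cells are kept, except with probability $\exp(-\pi_0\nu N/4)$. Condition on such a set of kept cells. Each moderate one takes a prescribed response with probability at most $1-\pi_0\le e^{-\pi_0}$, independently. A union bound shows that $|H|\le c_1N$ has probability at most
\[
\exp\bigl(N\{\mathrm{Ent}(c_1)+\pi_0^2\nu/4-\pi_0(\pi_0\nu-c_1)\}\bigr)\le\exp(-\pi_0^2\nu N/2).\qedhere
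\]
\end{proof}

For a fixed $\omega$, the set $H$ and its responses are fixed, and $g$ is a function of $x$. For $0\le s\le1$, let $F_{\omega,s}$ be the distribution of $x$ reweighted in proportion to $P(\omega\mid x)^{1-s}P(\omega^*\mid x)^s$. In particular, $F_{\omega,0}$ is the distribution of $x$ given $\omega$.

\begin{lem}\label{lem:var}
Assume Conditions~\ref{c:bounded} and~\ref{c:cov}, and $\|\gamma\|\le B$. There is a $c_0>0$ such that, for every $\omega$, $s\in[0,1]$ and unit vector $u$, the variance of $u^\tran g$ under $F_{\omega,s}$ is at least $c_0|H|$. In case (a), the $x_{ij}$ are independent under $F_{\omega,s}$ and each $u^\tran x_{ij}$ has variance at least $c_0$.
\end{lem}

\begin{proof}
Up to a constant, $P(\omega\mid x)$ is a product with one factor per observed cell. The factor is the probability, given $x_{ij}$, that the cell is dropped, or kept with response $0$, or kept with response $1$, as $\omega$ requires. Since $\log\Lambda$ is $1$-Lipschitz, each factor varies with $x_{ij}$ by a ratio of at most $e^{4B^2}$. The same is true of the factors in $P(\omega\mid x)^{1-s}P(\omega^*\mid x)^s$.

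Reweighting a distribution by a function that varies by a ratio of at most $\rho$ multiplies any variance by at least $1/\rho$. This follows from $\var(X)=\min_t\e(X-t)^2$. Case (a) follows with $c_0=\lambda e^{-4B^2}$.

In case (b), choose cells of $H$ greedily so that no two chosen cells share a vertex or are joined by an observed cell. Each choice rules out at most $2D^2$ cells, so at least $|H|/(2D^2)$ are chosen. Give a chosen cell the block of variables $(\xi_i,\zeta_j,w_{ij})$, and condition on all variables outside these blocks. No observed cell involves two blocks, so the blocks are conditionally independent after reweighting. Each block is reweighted by at most $2D$ factors.

Up to a constant, $u^\tran g$ is now a sum over the blocks of terms $\pm u^\tran x_{ij}+\phi(\xi_i)+\psi(\zeta_j)$, where $\phi$ and $\psi$ collect the other cells of $H$ in row $i$ and column $j$. Each term has conditional variance at least $\lambda e^{-8DB^2}$. The variance is at least the expected conditional variance, so $c_0=\lambda e^{-8DB^2}/(2D^2)$ will do.
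\end{proof}

Given $x$ and the kept cells, let $Q$ be the distribution of $\omega$ obtained by putting $\delta=0$ in \eqref{eq:thin}.

\begin{lem}\label{lem:null}
For $z>0$ and $S_k>0$, we have $Q(|g_k|>z)\le2\exp(-z^2/(2S_k))$. If all $\|x_{ij}\|\le B$, then $\e_Q\sum_{\Gamma\in\cyc}\|v_\Gamma\|^2\le NB^2$, and for every event $A$,
\begin{equation}\label{eq:change}
\Pr(A\mid x,\text{kept cells})\le\exp(NB^2\|\delta\|^2/8)\,Q(A)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Let $U=\sum_{ij\text{ kept}}x_{ij}(Y_{ij}-\e_QY_{ij})$, and let $U^*$ be the same sum for $\omega^*$. Then $g=U-U^*$. The argument for \eqref{eq:flip}, with $\delta=0$, shows that $\omega$ and $\omega^*$ have the same distribution under $Q$. By the Cauchy--Schwarz inequality and Hoeffding's lemma,
\[
\e_Qe^{tg_k}\le\bigl(\e_Qe^{2tU_k}\,\e_Qe^{-2tU_k}\bigr)^{1/2}\le e^{t^2S_k/2}.
\]
This gives the tail bound. Under $Q$ the signs are independent and fair given the skeleton, so
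\[
\e_Q\sum_\Gamma\|v_\Gamma\|^2=\e_Q\|g\|^2\le4\,\e_Q\|U\|^2\le NB^2.
\]

Finally, let $L$ be the likelihood ratio of \eqref{eq:thin} to $Q$. Then $\log\e_QL^2$ is a sum over kept cells of second differences of $\log(1+e^t)$, with steps $x_{ij}^\tran\delta$. That function has second derivative at most $1/4$, so $\e_QL^2\le\exp(NB^2\|\delta\|^2/4)$. The Cauchy--Schwarz inequality gives \eqref{eq:change}.
\end{proof}

\section{Proof of Theorem~\ref{thm:direction}}\label{sec:pfdirection}

In place of Condition~\ref{c:degree} we use only $N\ge d(\nu)(R+C)$. We may assume $\delta\ne0$. Fix $\omega$ and average over $x$ to define
\[
\Phi(s)=\log\e\bigl(P(\omega\mid x)\,e^{-s\delta^\tran g}\bigr),\qquad0\le s\le1.
\]
By \eqref{eq:flip}, $\Phi(0)=\log\Pr(\omega)$ and $\Phi(1)=\log\Pr(\omega^*)$. Also $\Phi''(s)$ is the variance of $\delta^\tran g$ under $F_{\omega,s}$, which is at least $c_0|H|\|\delta\|^2$ by Lemma~\ref{lem:var}. Hence
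\[
e^{\Phi(1/2)}\le\sqrt{\Pr(\omega)\Pr(\omega^*)}\,\exp(-c_0|H|\|\delta\|^2/8).
\]
The map $\omega\mapsto\omega^*$ is a bijection, so $\sum_\omega\sqrt{\Pr(\omega)\Pr(\omega^*)}\le1$. Put $c_2=c_0c_1/8$. Summing over the configurations with $|H|>c_1N$ gives
\[
\e\bigl(e^{-\delta^\tran g/2}\,1\{|H|>c_1N\}\bigr)\le\exp(-c_2N\|\delta\|^2).
\]
By Markov's inequality and Lemma~\ref{lem:cover},
\[
\Pr(\delta^\tran g<c_2N\|\delta\|^2)\le\exp(-c_2N\|\delta\|^2/2)+2e^{-cN}.
\]
Since $\|\delta\|\le2B$, this bound has the required form.

For the second inequality, Lemma~\ref{lem:null} gives $Q(\|g\|>z)\le2p\exp(-z^2/(2pNB^2))$. Taking $z=KN\|\delta\|$ in \eqref{eq:change},
\[
\Pr(\|g\|>KN\|\delta\|)\le\sqrt{2p}\,\exp\Bigl(N\|\delta\|^2\Bigl(\frac{B^2}8-\frac{K^2}{4pB^2}\Bigr)\Bigr).
\]
For large enough $K$ this is at most $\sqrt{2p}\exp(-N\|\delta\|^2)$. \qed

\section{Proof of Theorem~\ref{thm:rootn}}\label{sec:pfrootn}

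Here we use only $N\ge d(\nu/2)(R+C)$. Take $\eta\le1/d(\nu/2)$, so that $N_t\ge d(\nu/2)(R+C)$. For $t<T$ we also have $N_t\ge\sqrt N/s_t$.

\paragraph{One step.} By Chernoff's bound for sampling without replacement, the subset in step $t$ has at least $\nu N_t/2$ moderate cells, except with probability $\exp(-\nu N_t/8)$. It inherits Condition~\ref{c:cov}. Apply Theorem~\ref{thm:direction} to this subset, with $\nu/2$ in place of $\nu$. We find a $\kappa\in(0,1]$, not depending on $\eta$, with the following property. For each fixed $\gamma$ with $\|\gamma\|\le B$ and $\|\delta\|\ge s_t$, the event
\begin{equation}\label{eq:angle}
g\ne0\quad\text{and}\quad\delta^\tran g\ge\kappa\|\delta\|\,\|g\|
\end{equation}
fails with probability at most $K\exp(-cN_ts_t^2)\le K\exp(-c\sqrt Ns_t)$.

Let $A=4/\kappa$ and $r_t=\|\beta-\gamma_t\|$, and suppose that $\eta\le\kappa^2/10$. We track the inequality $r_t\le As_t$, which holds at $t=0$. Projection onto the ball does not increase the distance to $\beta$. Rounding stays in the ball and moves a point by at most $\eta s_t$.

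If $r_t<s_t/\kappa$, then $r_{t+1}\le s_t/\kappa+s_t+\eta s_t\le3s_t/\kappa\le As_{t+1}$. If instead $s_t/\kappa\le r_t\le As_t$ and \eqref{eq:angle} holds at $\gamma_t$, then
\[
\bigl\|\beta-\gamma_t-s_tg/\|g\|\bigr\|^2\le r_t^2-2\kappa s_tr_t+s_t^2\le r_t^2-\kappa s_tr_t\le(r_t-\kappa s_t/2)^2.
\]
In that case $r_{t+1}\le(A-\kappa/2+\eta)s_t\le As_{t+1}$, because $\eta(1+A)\le\kappa/2$.

\paragraph{Reuse of the data.} The point $\gamma_t$ depends on the data, but it lies on a fixed lattice with spacing $\eta s_t/\sqrt p$. At most $(1+2A\sqrt p/\eta)^p$ lattice points are within $As_t$ of $\beta$. The randomization in step $t$ is independent of the data and of $\gamma_t$. A union bound over those lattice points gives
\[
\Pr(r_t\le As_t,\ r_{t+1}>As_{t+1})\le K\exp(-c\sqrt Ns_t).
\]
The numbers $\sqrt Ns_t$ form a geometric sequence and exceed $1$ for $t<T$. Summing over the earlier steps,
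\[
\Pr(r_t>As_t)\le K\exp(-c\sqrt Ns_t),\qquad0\le t\le T.
\]

\paragraph{The final error.} Step $t$ moves $\gamma_t$ by at most $2s_t$, whether or not it succeeds. So $r_t\le As_t$ implies $\|\tilde\beta-\beta\|\le K_1s_t$, where $K_1=A+2/\eta$.

The theorem is trivial for $z\le K_1$, after enlarging $K$. It is also trivial for $z\ge2B\sqrt N$. For other $z$, let $t$ be the first index with $K_1\sqrt Ns_t\le z$. Then $1\le t\le T$ and $\sqrt Ns_t\ge(1-\eta)z/K_1$. Hence
\[
\Pr(\sqrt N\|\tilde\beta-\beta\|>z)\le\Pr(r_t>As_t)\le Ke^{-cz}.
\]
We take $\eta_0$ small enough that this argument applies both to $\nu$ and to $\nu/2$. \qed

\section{Proof of Theorem~\ref{thm:clt}}\label{sec:pfclt}

With probability tending to one, each half has at least $N/3$ cells, of which a fraction at least $\nu/2$ are moderate. Condition on such a split. Because $d_0=3d(\nu/4)$, Section~\ref{sec:pfrootn} applies to the first half and gives $\tilde\beta-\beta=O_p(N^{-1/2})$. Under Condition~\ref{c:cov}(a) the halves are independent. It therefore suffices to prove the theorem with $\tilde\beta$ replaced by any deterministic sequence $\gamma$ with $\|\gamma\|\le B$ and $\|\delta\|=O(N^{-1/2})$. The constant $c$ in the eigenvalue bound will not depend on the sequence.

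Let $\ell=2\min(R,C)=o(N)$, so that every cycle has $|\Gamma|\le\ell$.

\paragraph{The matrix $W$.} By Lemma~\ref{lem:null}, Markov's inequality and \eqref{eq:change},
\begin{equation}\label{eq:trace}
\sum_{\Gamma\in\cyc}\|v_\Gamma\|^2=O_p(N).
\end{equation}
Thus $O_p(N/\tau)$ cycles are left out of $\cyc_0$. Their total length is $O_p(N\ell/\tau)=o_p(N)$.

Fix a unit vector $u$ and condition on $\omega$. By Lemma~\ref{lem:var}, the variables $X_\Gamma=u^\tran v_\Gamma$ are independent. Each is a sum of $|\Gamma|$ independent terms bounded by $B$, and its variance $\sigma_\Gamma^2$ is at least $c_0|\Gamma|$. Its fourth central moment is at most $3\sigma_\Gamma^4+4B^2\sigma_\Gamma^2$. It follows that $\e X_\Gamma^4\le K(\e X_\Gamma^2)^2$, whatever its mean is. The Paley--Zygmund inequality then shows that
\[
I_\Gamma=1\{X_\Gamma^2\ge c_0|\Gamma|/2\}
\]
has conditional mean at least some constant $c_3>0$.

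The sum $\sum_{\Gamma\in\cyc}|\Gamma|I_\Gamma$ has conditional mean at least $c_3|H|$ and conditional variance at most $\ell N=o(N^2)$. By Lemma~\ref{lem:cover} and Chebyshev's inequality, it exceeds $cN$ with probability tending to one. Removing the cycles outside $\cyc_0$ changes it by $o_p(N)$. Hence, for a constant $c_4>0$,
\[
u^\tran Wu\ge\frac{c_0}2\sum_{\Gamma\in\cyc_0}|\Gamma|I_\Gamma\ge c_4N
\]
with probability tending to one. By \eqref{eq:trace}, the function $u\mapsto u^\tran Wu/N$ has Lipschitz constant $O_p(1)$ on the unit sphere. Applying the last display on sufficiently fine finite nets, we find that the smallest eigenvalue of $W$ exceeds $c_4N/2$ with probability tending to one.

\paragraph{The limit.} Now condition on $x$ and the skeleton. These determine $\cyc_0$ and $W=\sum_{\cyc_0}u_\Gamma u_\Gamma^\tran$. Put $t_\Gamma=u_\Gamma^\tran\delta$ and $q_\Gamma=W^{-1/2}u_\Gamma$. Then $\sum_{\cyc_0}q_\Gamma q_\Gamma^\tran=I_p$. Since $\tau=o(N)$, both $\max_{\cyc_0}|t_\Gamma|$ and $\max_{\cyc_0}\|q_\Gamma\|$ tend to zero in probability. By Theorem~\ref{thm:exact}, the signs are independent with means $\tanh(t_\Gamma/2)$. From the definition of $\hat\beta$,
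\[
\tfrac12W^{1/2}(\hat\beta-\beta)=\sum_{\cyc_0}q_\Gamma\{\varepsilon_\Gamma-\tanh(t_\Gamma/2)\}+\sum_{\cyc_0}q_\Gamma\{\tanh(t_\Gamma/2)-t_\Gamma/2\}.
\]
The first sum has independent, centered and uniformly small terms, and its covariance tends to $I_p$. It converges to $\mathcal N(0,I_p)$ by Lindeberg's theorem. For the second, $|\tanh(t/2)-t/2|\le|t|^3/24$, so its norm is at most
\[
\frac1{24}\Bigl(\sum_{\cyc_0}t_\Gamma^6\Bigr)^{1/2}\le\frac1{24}\max_{\cyc_0}t_\Gamma^2\,(\delta^\tran W\delta)^{1/2}.
\]
This is $o_p(1)$ by \eqref{eq:trace}. \qed

\section{Proofs of Theorems~\ref{thm:conf} and~\ref{thm:info}}\label{sec:pfconf}

\paragraph{Theorem~\ref{thm:conf}.} At $\gamma=\beta$, the distribution of $\omega$ given $x$ and the kept cells is $Q$. By Lemma~\ref{lem:null}, each inequality defining $\mathcal I$ fails with probability at most $\alpha/p$. If $S_k=0$ then $g_k=0$, and that inequality cannot fail. This proves the coverage.

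If $\gamma\in\mathcal I$, then $\|g(\gamma)\|^2\le2NB^2\log(2p/\alpha)$. By Theorem~\ref{thm:direction}, $\|g(\gamma)\|\ge cN\|\delta\|$ except with probability $K\exp(-cN\|\delta\|^2)$. These two inequalities are incompatible once $N\|\delta\|^2$ exceeds a constant depending on $\alpha$. For smaller $\|\delta\|$ the claimed bound holds by the choice of $K_\alpha$. Integrating the bound over $\gamma$ gives the expected volume. \qed

\paragraph{Theorem~\ref{thm:info}.} The upper bound follows because conditioning on the totals cannot increase an expected variance. For the lower bound, run Algorithm~\ref{alg:pop} at $\gamma=\beta$. Condition on $x$, the skeleton and the responses of the cells dropped in step 1. These determine the row and column totals. The dropped responses are conditionally independent of the kept ones, so the signs are still independent and fair. Under this conditioning, $\sum Z_{ij}x_{ij}Y_{ij}$ is a constant plus $\sum_\Gamma\varepsilon_\Gamma u_\Gamma/2$. For a unit vector $u$, Lemma~\ref{lem:var} with $s=0$ gives
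\[
4\,u^\tran Ju\ge\e\sum_{\Gamma\in\cyc}(u^\tran u_\Gamma)^2=\e(u^\tran g)^2\ge\e\,\var(u^\tran g\mid\omega)\ge c_0\,\e|H|.
\]
By Lemma~\ref{lem:cover}, $\e|H|\ge c_1N/2$ for $N\ge K$. \qed

\end{document}
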